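\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Bounded orbits in critical spaces]{Bounded Orbits in Critical Spaces\\ for Quasilinear Parabolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Pr\"uss and Wilke \cite{PW17} proved local well-posedness of quasilinear parabolic equations in critical spaces. This paper asks whether a bound in a critical space gives global existence, as it does for the Navier-Stokes equations by the theorem of Escauriaza, Seregin and \v Sver\'ak. For second order systems with isotropic diffusion we identify the only obstruction. We show that it is absent for systems with an entropy, and for variational systems whose energy is not scaling invariant. The results are stated in Section 1. They rest on a backward uniqueness theorem for systems (Section 2) and a Liouville theorem (Section 3), and are proved in Section 4. Section 5 treats the Maxwell-Stefan equations and further examples.

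\section{The Main Results}
Let $n\geq2$. We study the system
\begin{equation}\label{sys}
\partial_tu-A(u)\Delta u=F(u,\nabla u)+G(t,x,u,\nabla u),\quad 0<t<T,\ x\in\Omega,
\end{equation}
for functions $u$ with values in a set $K\subset\RR^m$. Given a scaling exponent $a\in[0,n)$, put
$$N(u,P)=|u|^{1/a}+|P|^{1/(a+1)},\qquad N[u]=N(u,\nabla u),$$
where the term $|u|^{1/a}$ is omitted if $a=0$. Our standing hypotheses are these.

\medskip\noindent
{\bf (H1)} If $a>0$, then $K=\RR^m$ and $A$ is a constant matrix. If $a=0$, then $K$ is compact and $A$ is $C^1$ near $K$. For $u\in K$ the eigenvalues of $A(u)$ have positive real part.

\medskip\noindent
{\bf (H2)} $F$ is continuous and $F(\lambda^au,\lambda^{a+1}P)=\lambda^{a+2}F(u,P)$ for $\lambda>0$. For each $\eps>0$ we have $|G(t,x,u,P)|\leq\eps N(u,P)^{a+2}+C_\eps$.

\medskip\noindent
{\bf (H3)} $\Omega$ is $\RR^n$, a flat torus, or a smooth bounded domain. In the last case, either $\partial_\nu u=0$ on $\partial\Omega$ and $F(u,PO)=F(u,P)$, or $a>0$, $u=0$ on $\partial\Omega$ and $F(-u,-PO)=-F(u,P)$. Here $O$ runs through the orthogonal reflections of $\RR^n$.

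\medskip\noindent
A \emph{solution} belongs to $\EE_p=H^1_p(L_p)\cap L_p(H^2_p)$ for all $p<\infty$, locally in $(0,T)\times\bar\Omega$, and has $N[u]$ bounded on compact time intervals. The \emph{principal system}
\begin{equation}\label{pr}
\partial_tu-A(u)\Delta u=F(u,\nabla u),\quad x\in\RR^n,
\end{equation}
is invariant under $u_\lambda(t,x)=\lambda^au(\lambda^2t,\lambda x)$, so the critical spaces are $B^{n/q-a}_{qp}$. Fix a finite $q>n$, with $q>n/a$ if $a>0$, and set
$$c_v(x,r)=r^{a+1}|\nabla e^{r^2\Delta}v(x)|+ar^a|e^{r^2\Delta}v(x)|,\qquad
[v]^q=\int_0^\infty\!\!\int_{\RR^n}c_v(x,r)^q\,\frac{dx\,dr}{r^{n+1}}.$$
We define $[v]_\Omega$ in the same way, using the heat semigroup on $\Omega$ with the given boundary condition and integrating over $\Omega\times(0,1)$.

\begin{remark}\label{besov}
As in \cite{PSW18}, Besov spaces on $\Omega$ are taken from the interpolation-extrapolation scale of the Laplacian. Their semigroup characterization gives $[v]_\Omega\leq C|v|_{B^{n/q-a}_{qq}}$. Each critical space $B^{n/q_0-a}_{q_0p_0}$ with $1<p_0,q_0<\infty$ embeds into $B^{n/q-a}_{qq}$ for large $q$. So do $L_{n/a}$ if $a>0$, and $H^1_n$ if $a=0$.
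\end{remark}

We call a solution $u$ of \eqref{pr} on $I\times\RR^n$ \emph{ancient} if $I=(-\infty,0]$ and \emph{eternal} if $I=\RR$, provided that $N[u]$ is bounded and $\|u\|:=\sup_{t\in I}[u(t)]<\infty$. It is \emph{trivial} if $N[u]\equiv0$. A nontrivial eternal solution which does not depend on $t$ is a \emph{bubble}. With $\inf\emptyset=\infty$, let
$$M_*=\inf\{\|u\|:\ u\text{ is a nontrivial eternal solution}\}.$$
The first theorem needs no sign condition, entropy or variational structure.

\begin{theorem}\label{main}
Assume {\bf (H1)--(H3)}.
\begin{enumerate}
\item[(a)] Let $M<M_*$, or $2^{1/q}M<M_*$ if $\Omega$ has a boundary. There is a constant $C$, independent of $T$, such that every solution of \eqref{sys} with $\sup_t[u(t)]_\Omega\leq M$ satisfies
\begin{equation}\label{est}
N[u](t,x)\leq C(1+t^{-1/2}),\quad 0<t<T,\ x\in\Omega.
\end{equation}
For $\Omega=\RR^n$, $G=0$ and $M>M_*$ there is no such constant.
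\item[(b)] Whatever the value of $M_*$, there is no type I blow-up with bounded critical norm: if $T<\infty$, $\sup_t[u(t)]_\Omega<\infty$ and $N[u]\leq C(T-t)^{-1/2}$ near $T$, then $N[u]$ is bounded near $T$.
\end{enumerate}
\end{theorem}

To compute $M_*$ we use one of two structural conditions. Both concern only the principal system, and $c_0$ is a positive constant.

\medskip\noindent
{\bf (E)} There is $h\in C^2$ with $\xi\cdot h''(u)A(u)\xi\geq c_0|\xi|^2$ for $u\in K$. If $a=0$, then $K$ is convex and \eqref{pr} reads $\partial_tu=\dv(A(u)\nabla u)$. If $a>0$, then $h$ is a quadratic form and $h'(u)F(u,\nabla u)\leq\dv\mathsf j(u)$ for all $C^1$-functions $u$, where $\mathsf j\in C^1(\RR^m;\RR^n)$ and $|\mathsf j(u)|\leq C|u|^{2+1/a}$.

\medskip\noindent
{\bf (V)} System \eqref{pr} reads $\partial_tu=A(u)\cT(u)$, with $\xi\cdot A(u)\xi\geq c_0|\xi|^2$. If $a>0$, then $\cT(u)=\Delta u+W'(u)$, where $W\in C^1(\RR^m)$ is positively homogeneous of degree $2+2/a$, of any sign. If $a=0$, then $K$ is a smooth closed submanifold, $\cT(u)$ is the tangential part of $\Delta u$, and we put $W=0$.

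\begin{theorem}\label{struct}
Assume {\bf (H1), (H2)}. Condition {\bf (E)} implies $M_*=\infty$. Condition {\bf (V)} implies $M_*=\inf\{[w]:w\text{ is a bubble}\}$, and there are no bubbles unless $n=2a+2$.
\end{theorem}

\begin{corollary}\label{cor}
Assume {\bf (H1)--(H3)} and either {\bf (E)}, or {\bf (V)} with $n\neq2a+2$. If a solution of \eqref{sys} is bounded in any one of the critical spaces of Remark \ref{besov}, then it satisfies \eqref{est}.
\end{corollary}

By linear theory, \eqref{est} bounds $u(t)$ for $t\geq t_0>0$ in $B^s_{pp}$, uniformly locally, for all $s<2$ and $p<\infty$. So whenever the local existence theory applies and leaves $K$ invariant, a maximal solution which is bounded in a critical space is global. If $\Omega$ is bounded, its orbit for $t\ge t_0$ is relatively compact in these spaces.

The abstract theory gives global existence for orbits which are bounded in a subcritical space, see Amann \cite{Am89}, or relatively compact in the critical one, see Pr\"uss, Simonett and Wilke \cite[Corollary 2.3]{PSW18}. Boundedness in a critical space has been shown to suffice for particular equations. For Navier-Stokes this is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS03b}, and in Besov spaces to Gallagher, Koch and Planchon \cite{GKP16} and Albritton \cite{Al18}. Wang \cite{Wa08} treated the harmonic map flow in $H^1_n$. For $\partial_tu=\Delta u+|u|^{\kappa-1}u$ in $L_{n/a}$, Mizoguchi and Souplet \cite{MS19} settled the type I case, and Miura and Takahashi \cite{MT22,MT23} the case $n>2a+2$. These proofs use backward uniqueness for the scalar heat operator, or the monotonicity formulas of Struwe and Giga-Kohn. Neither tool is available for a general matrix $A(u)$. Theorem \ref{main} is a counterpart, for critical norms, of the link between Liouville theorems and universal bounds found by Pol\'a\v cik, Quittner and Souplet \cite{PQS07}.

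Corollary \ref{cor} fails for $n=2a+2$ by the blow-up solutions of Schweyer \cite{Sc12}, and it fails for $p_0=\infty$, see \cite[Remark 1.3]{MT23}. We prove that the critical norm is unbounded at a singularity, whereas \cite{Al18,MS19,MT23} show for their equations that it tends to infinity. Nonlocal systems, such as Navier-Stokes itself, are not covered.

\section{Backward Uniqueness for Systems}
In this section $A$ is a constant matrix whose eigenvalues have positive real part, and $L=\partial_t-A\Delta$. We consider functions $v$, locally in $\EE_p$ for all $p<\infty$, such that for some $\sigma>0$
\begin{equation}\label{ineq}
|Lv|\leq C_0V^\sigma(V+|\nabla^2v|),\qquad V:=|v|+|\nabla v|.
\end{equation}

\begin{theorem}\label{bu}
{\rm (a)} Let \eqref{ineq} hold on $[-1,0]\times\{|x|\geq R\}$, let $v(0,\cdot)=0$, and let $V\to0$ uniformly as $|x|\to\infty$. Then $v=0$ on $[-1/4,0]\times\{|x|\geq R'\}$ for some $R'$.

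{\rm (b)} Let \eqref{ineq} hold in an open set $D$, and let $v=0$ near $(t_0,x_0)\in D$. Then $v=0$ near each point of the component of $D\cap\{t=t_0\}$ which contains $(t_0,x_0)$.
\end{theorem}

For real scalar principal parts and linear lower order terms, (a) is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS03a}; see Wu and Zhang \cite{WZ16} for variable coefficients. Here $A$ may have complex eigenvalues and Jordan blocks, and the perturbation is of top order. Carleman estimates then lose powers of the large parameter, so the perturbation cannot be absorbed. Instead we use the superlinearity in an induction on this parameter. A related use of the nonlinearity occurs in Bourgain \cite{Bo97}, and Gaussian weights for complex diffusion appear in \cite{EKPV08}.

Let $Q_\rho(t,x)=(t-\rho^2,t]\times B_\rho(x)$. The interior $L_p$-estimates for $L$, with a fixed $p>n+2$, give $\eps_0\in(0,1)$ such that \eqref{ineq} and $V\leq\eps_0$ on $Q_{2\rho}$, $\rho\leq1$, imply
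\begin{equation}\label{loc}
\rho\sup_{Q_\rho}V+\rho^{1-n/2}|\nabla^2v|_{L_2(Q_\rho)}\leq C\rho^{-1-n/2}|v|_{L_2(Q_{2\rho})}.
\end{equation}
Let $\Lambda\geq8$, and let $D$ be bounded and relatively open in $\{t\leq0\}$. Denote by $\partial_\Lambda D$ the set of points of $D$ within distance $1/\Lambda$ of its relative boundary. A smooth real function $\phi$ is \emph{$\Lambda$-admissible} on $D$ if $|D|+|\phi_t|+|\nabla\phi|+|\nabla^2\phi|\leq\Lambda$, and there is a constant $\mu\geq0$ such that $H=\nabla^2\phi+\mu$ is positive definite and
\begin{multline*}
\Gamma:=4\nabla^2\phi\nabla\phi\cdot\nabla\phi+4\beta_1\nabla\phi\cdot\nabla\phi_t+|\beta|^2\phi_{tt}-\beta_2^2H^{-1}\nabla\phi_t\cdot\nabla\phi_t\\
-\Delta^2\phi-C_A\mu(|\nabla\phi|^2+|\phi_t|+\mu)\geq1/\Lambda
\end{multline*}
for each eigenvalue $\beta=\beta_1+i\beta_2$ of $A^{-1}$. The constant $C_A$ depends only on $A$ and is fixed in the next proof.

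\begin{lemma}\label{mp}
Let \eqref{ineq} and $V\leq\eps_0$ hold in $D$, let $v=0$ on $D\cap\{t=0\}$, and let $\phi$ be $\Lambda$-admissible. Then, with $J$ independent of $v,D,\phi,\Lambda$,
$$\sup_De^\phi V\leq\Lambda^J\Big(\sup_De^\phi V^{1+\sigma}+\sup_{\partial_\Lambda D}e^\phi V\Big).$$
\end{lemma}

\begin{proof}
The value of $J$ may change from line to line. Let $w$ be a complex test function on $D\cap\{t<0\}$. The operator $L_\phi=e^\phi(\beta\partial_t-\Delta)e^{-\phi}$ has symmetric and skew parts
$$L_+=i\beta_2\partial_t-\Delta-|\nabla\phi|^2-\beta_1\phi_t,\qquad L_-=\beta_1\partial_t+2\nabla\phi\cdot\nabla+\Delta\phi-i\beta_2\phi_t.$$
Their commutator is
\begin{multline*}
[L_+,L_-]=-4\dv(\nabla^2\phi\nabla\,\cdot\,)-\Delta^2\phi+2i\beta_2(2\nabla\phi_t\cdot\nabla+\Delta\phi_t)\\
+4\nabla^2\phi\nabla\phi\cdot\nabla\phi+4\beta_1\nabla\phi\cdot\nabla\phi_t+|\beta|^2\phi_{tt},
\end{multline*}
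and $|L_\phi w|_2^2\geq\langle[L_+,L_-]w,w\rangle$. The third term contributes $-4\beta_2\,{\rm Im}\int\bar w\nabla\phi_t\cdot\nabla w$. Its modulus is at most $\int(4H\nabla w\cdot\nabla\bar w+\beta_2^2H^{-1}\nabla\phi_t\cdot\nabla\phi_t|w|^2)$. Taking the real part of $\langle\beta^{-1}L_\phi w,w\rangle$ gives
\begin{equation}\label{en}
|\nabla w|_2^2\leq C\int(|\nabla\phi|^2+|\phi_t|)|w|^2+C|L_\phi w|_2|w|_2.
\end{equation}
So we can fix $C_A$ with $4\mu|\nabla w|_2^2\leq C_A\mu\int(|\nabla\phi|^2+|\phi_t|+\mu)|w|^2+|L_\phi w|_2^2$. It follows that $\int\Gamma|w|^2\leq2|L_\phi w|_2^2$. By \eqref{en} and $|\Delta w|_2\leq C|(\beta\partial_t-\Delta)w|_2$,
$$|w|_2+|\nabla w|_2+|\Delta w|_2\leq\Lambda^J|L_\phi w|_2.$$
Put $A$ into upper triangular form. Then the equation for one component contains only the Laplacians of the later ones. Starting with the last component we obtain
$$|e^\phi w|_2\leq\Lambda^J|e^\phi Lw|_2$$
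for vector valued $w$. By density this holds for all $w\in\EE_2$ with compact support in $D$ which vanish at $t=0$.

Apply it to $w=\chi v$. Here the cutoff $\chi$ equals $1$ at distance at least $1/(2\Lambda)$ from the relative boundary, and $0$ at distance at most $1/(4\Lambda)$. Cover its support, with bounded overlap, by cylinders $Q_\rho$, $\rho=1/(100\Lambda)$. The oscillation of $\phi$ on each $Q_{2\rho}$ is at most $1$. Therefore \eqref{ineq} and \eqref{loc} bound $|e^\phi L(\chi v)|_2$ by the asserted right hand side. Finally, \eqref{loc} gives $e^\phi V\leq\Lambda^J|e^\phi\chi v|_2$ on $D\setminus\partial_\Lambda D$.
\end{proof}

We use the lemma through the following fact, which is immediate by induction. Let $\lambda>1$, $c>0$, $\ell=(J+1)/(\lambda-1)$ and $\tau_j=\lambda^j\tau_0$, with $\tau_0$ large in terms of $\lambda,c,J$. Then for $b_j\geq0$
\begin{equation}\label{it}
b_0\leq\tau_0^{-\ell},\quad b_{j+1}\leq\tau_j^J(b_j^\lambda+e^{-c\tau_j})\quad\Longrightarrow\quad b_j\leq\tau_j^{-\ell}\leq1\ \text{ for all }j.
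\end{equation}
In each application $\Lambda$ is a fixed power of the large parameter $\tau$, and we simply say \emph{admissible}.

\begin{proof}[Proof of Theorem \ref{bu}]
In (a) we may assume $V\leq\eps_0$.

\emph{Step 1: Gaussian decay.} Let $\vartheta(t)=(t+1)^2-1/8$ and
$$\phi=\tau\vartheta(t)-4\gamma^{-2}|x-x_0|^2,\qquad D=(-1,0]\times B_{\gamma\sqrt\tau}(x_0).$$
With $\mu=9\gamma^{-2}$ we have $\Gamma\geq(2|\beta|^2-C\gamma^{-2})\tau$, so $\phi$ is admissible for a fixed large $\gamma$. On $\partial_\Lambda D$ we have $\phi\leq-\tau/16$. Let $\lambda=1+\sigma$, $R_{j+1}=R_j+\gamma\sqrt{\tau_{j+1}}$, and
$$b_j=\sup\{e^{\tau_j\vartheta(t)}V(t,x):\ -1<t\leq0,\ |x|\geq R_j\}.$$
Lemma \ref{mp}, with $\tau=\tau_{j+1}$ and all $|x_0|\geq R_{j+1}$, gives the recursion in \eqref{it}. Choose first $\tau_0$, then $R_0$ so large that $b_0\leq\tau_0^{-\ell}$. Since $R_{j+1}\leq C\sqrt{\tau_j}$ and $\vartheta\geq1/8$ on $[-1/2,0]$, there is $c_1>0$ with
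\begin{equation}\label{gauss}
V(t,x)\leq e^{-c_1|x|^2},\qquad -1/2\leq t\leq0,\ |x|\geq R_0.
\end{equation}

\emph{Step 2: proof of (a).} Fix $\eta>0$ with $\eta|\beta|^2\leq\min\{1,\beta_1^2\}$ for all $\beta$. Take a smooth nondecreasing $\zeta$ which equals $1$ on $(-\infty,0]$ and a positive multiple of $y^{1+\eta}$ for large $y$. After a dilation of the argument it satisfies $\zeta\zeta''\leq\eta(1+\zeta'^2)$. For $r=|x|$ and $-1/2\leq t\leq0$ define
$$s=r^\eps/\tau,\qquad y=ks-(t+1/4)/s,\qquad Z=s\zeta(y),\qquad\phi_\tau=r^2/Z.$$
If $t\leq-3/8$ or $s\geq1/2$, then $sy\geq1/8$ and $y\geq\sqrt{k/2}$ for large $k$. As $\zeta(y)/y\to\infty$, we can fix $k$ such that $Z\geq1/c_1$ there. By \eqref{gauss},
\begin{equation}\label{out}
e^{\phi_\tau}V\leq1\quad\text{if }t\leq-3/8\text{ or }s\geq1/2.
\end{equation}
We have $Z_t=-\zeta'$, $ZZ_{tt}=\zeta\zeta''$ and $s\partial_sy=2ks-y$. Hence for $s\leq1$ and $i\leq4$
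$$|(s\partial_s)^iZ|\leq CZ,\qquad Z+|s\partial_sZ_t|\leq C(1+\zeta'),$$
with $C$ independent of $\eps$ and $\tau$. Since $r\partial_rs=\eps s$, this gives
\begin{gather*}
\nabla\phi_\tau=\frac{2x}Z(1+O(\eps)),\qquad\nabla^2\phi_\tau=\frac2Z(I+O(\eps)),\qquad|\Delta^2\phi_\tau|\leq\frac C{r^2Z},\\
\nabla\partial_t\phi_\tau=\frac{2x}{Z^2}\big(\zeta'+O(\eps)(1+\zeta')\big),\qquad\partial_t^2\phi_\tau=\frac{r^2}{Z^3}(2\zeta'^2-\zeta\zeta'').
\end{gather*}
With $\mu=0$ we obtain
$$\Gamma\geq\frac{r^2}{Z^3}\Big(32+16\beta_1\zeta'+2\beta_1^2\zeta'^2-|\beta|^2\zeta\zeta''-C(\eps+r^{-4})(1+\zeta'^2)\Big)\geq\frac{r^2}{Z^3}$$
for $r\geq R_0$, once we fix $\eps$ small and enlarge $R_0$. Moreover $1/\tau\leq Z\leq C\tau$. Thus $\phi_\tau$ is admissible on $D=(-1/2,0]\times\{R_0<r<\tau^{1/\eps}\}$.

Next, $y\zeta'\geq0$, $\zeta'/\zeta$ is bounded and $Z\geq s$. Therefore, for all $s>0$,
$$\tau\partial_\tau\phi_\tau=\phi_\tau\big(1+(2ks-y)\zeta'/\zeta\big)\leq\phi_\tau+Cr^2,$$
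and so $\phi_{\lambda\tau}\leq\lambda\phi_\tau+C(\lambda-1)r^2$. By \eqref{gauss} we can fix $\lambda>1$ such that $e^{\phi_{\lambda\tau}}V^{1+\sigma}\leq(e^{\phi_\tau}V)^\lambda$. For $B\geq(R_0+1)^2+1$ let
$$b_j=\sup\{e^{\phi_{\tau_j}-B\tau_j}V:\ -1/2<t\leq0,\ r>R_0\}.$$
By \eqref{out} and $\phi_\tau\leq\tau r^2$, we have $e^{\phi_\tau-B\tau}V\leq e^{-\tau}$ on $\partial_\Lambda D$ and for $s\geq1$. Hence $b_j$ is finite, and Lemma \ref{mp} gives the recursion in \eqref{it}, with constants independent of $B$. Choose first $\tau_0$, then $B$ so large that $b_0\leq\tau_0^{-\ell}$. Then $b_j\leq1$ for all $j$. For fixed $x$ and $t>-1/4$ we have $y<0$, and so $\phi_\tau=\tau r^{2-\eps}$, when $\tau$ is large. Thus $V(t,x)=0$ if $r^{2-\eps}>B$.

\emph{Step 3: proof of (b).} We claim: if $\psi$ is smooth, $\psi(z_0)=0$, $\nabla_x\psi(z_0)\neq0$, and $v=0$ on $\{\psi>0\}$ near $z_0$, then $v=0$ near $z_0$. Assertion (b) follows from this by sweeping with the ellipsoids $|x-x_1|^2/\rho^2+(t-t_0)^2/\delta^2<1$, with $\delta$ small and $\rho$ increasing. After a translation we may assume $z_0\in\{t<0\}$.

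First we show that $V\leq C_i|\psi|^i$ near $z_0$ for every $i$. For $z=(t,x)$ near $z_0$ with $\psi(z)=0$, let $d(z,\rho)$ be the supremum of $|v|$ on $(t-\rho^2,t+\rho^2)\times B_\rho(x)$. For each $\delta>0$ we have $d(z,\rho/2)\leq\delta d(z,\rho)$ for small $\rho$, uniformly in $z$. Otherwise rescale and divide by $d(z,\rho)$. Since $V\to0$ on these cylinders, interior estimates yield a nonzero limit $w$ with $Lw=0$ in $(-1,1)\times B_1$, which vanishes for $x$ in a half ball. This is impossible, because $w$ is analytic in $x$. Iteration and \eqref{loc} give the bound on $V$.

Now let $\varphi=e^{\gamma\psi}-1-|z-z_0|^2$, $\phi=\tau\varphi$ and $\mu=(\gamma|\nabla^2\psi(z_0)|+3)\tau$. At $z_0$ we have $H\geq\tau$, and the coefficient of the leading power $\tau^3$ in $\Gamma$ is $4\gamma^4|\nabla\psi|^4+O(\gamma^3)$. So for a fixed large $\gamma$, $\phi$ is admissible on a fixed small ball $D$ about $z_0$. On the support of $v$ we have $\varphi\leq-c|\psi|-|z-z_0|^2$. Hence, for large $\tau_0$, the numbers $b_j=\sup_De^{\tau_j(\varphi+1/\tau_0)}V$ satisfy the recursion in \eqref{it} with $\lambda=1+\sigma$, and $b_0\leq C_i'\tau_0^{-i}$ for all $i$. Thus $b_j\leq1$, and $v=0$ on the neighbourhood $D\cap\{\varphi>-1/\tau_0\}$ of $z_0$.
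\end{proof}

\section{A Liouville Theorem}
By {\bf (H1)} and {\bf (H2)}, system \eqref{pr} can be written as
\begin{equation}\label{div}
\partial_tu=\dv(A(u)\nabla u)+O(N[u]^{a+2}).
\end{equation}
Where $N[u]$ is bounded, testing \eqref{div} with bump functions shows that $u$, hence $A(u)$, is H\"older continuous. The local $L_p$-estimates for normally elliptic systems \cite[Chapter 6]{PS16} then bound $u$ in $\EE_p$. So a sequence of solutions with $N[u_j]$ locally bounded has a subsequence which converges locally uniformly, together with the gradients, to a solution. The same holds for rescalings of \eqref{sys} up to the boundary. We refer to this as \emph{compactness}.

Let $\omega=e^{-|x|}$ and $|v|_\omega^2=\int_{\RR^n}|v|^2\omega\,dx$. Put $\bar v=0$ if $a>0$, and $\bar v=\int v\omega/\int\omega$ if $a=0$. We write $Dv=(av,\nabla v)$. The maximal operator $\cM g=\sup_{0<s\leq2}e^{s\Delta}|g|$ is bounded in $L_2(\omega)$. From $v-e^{r^2\Delta}v=-\int_0^{r^2}e^{s\Delta}\Delta v\,ds$ we get, for $r\leq1$ and $i=0,1$,
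\begin{equation}\label{hed}
|v-e^{r^2\Delta}v|\leq Cr\cM(\nabla v),\qquad|\nabla^i(v-e^{r^2\Delta}v)|\leq Cr^{2-i}\cM(\Delta v).
\end{equation}

\begin{lemma}\label{basic}
Let $v,v_j\in L_2(\omega)$ with $[v],[v_j]\leq M$, and let each $v_j$ be bounded.
\begin{enumerate}
\item[(i)] $c_v+r|\nabla_{x,r}c_v|\leq CM$.
\item[(ii)] Each subset of $\{c_v\geq\eps\}$ is covered by at most $C(\eps,M)$ boxes $\{|x-x_i|+|r-r_i|\leq r_i/2\}$ with centres in that subset. In particular $c_v(x,r)\to0$ as $(x,r)$ leaves all compact subsets of $\RR^n\times(0,\infty)$.
\item[(iii)] If $c_{v_j}\to0$ pointwise, then $Dv_j\to0$ in distributions. Conversely, if $Dv_j\to0$ in distributions outside a finite set, then $c_{v_j}\to0$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $e^{r^2\Delta}=e^{(r^2-\rho^2)\Delta}e^{\rho^2\Delta}$, use H\"older's inequality, and average over $\rho\in(r/4,r/2)$. The measure $r^{-n-1}dx\,dr$ is the hyperbolic volume. By (i), $c_v\geq\eps/2$ on a hyperbolic ball of fixed radius about each point of $\{c_v\geq\eps\}$. A maximal separated subset now gives (ii).

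By (i), $av_j$ is bounded in $\dot B^{-a}_{\infty\infty}$ and $\nabla v_j$ in $\dot B^{-a-1}_{\infty\infty}$. So $Dv_j$ is relatively compact in the tempered distributions, and the first part of (iii) follows from the injectivity of $e^\Delta$. For the second part, let $w$ be a limit point of $v_j$ if $a>0$, and of $\nabla v_j$ if $a=0$. It has finite support, and $|e^{r^2\Delta}w|\leq Cr^{-b}$ with $b=a$ or $b=1$. As $b<n$, this forces $w=0$.
\end{proof}

For an ancient or eternal solution $U$, let $\cA$ be the set of all functions
$$\lambda^aU(t_0+\lambda^2t,x_0+\lambda x),\qquad\lambda>0,\ t_0\in I,\ x_0\in\RR^n,$$
restricted to $t\in I$.

\begin{proposition}\label{liou}
$U$ is trivial in each of the following cases.
\begin{enumerate}
\item[(I)] $U$ is ancient and $N[U]\leq C|t|^{-1/2}$.
\item[(C)] $U$ is eternal, and all $u\in\cA$ satisfy, with one constant $C$,
\begin{equation}\label{cacc}
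\int_{-1/2}^{1/2}\big|N[u]^{a+1}\big|_\omega^2\,dt\leq C\int_{-1}^1|u-\bar u|_\omega^2\,dt.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
In case (I) all $u\in\cA$ obey the same bound as $U$, and we put $X(u)=|u(-1)-\bar u(-1)|^2_\omega$. In case (C) we put $X(u)=\int_{-1}^1|u-\bar u|_\omega^2\,dt$. Call a sequence $u_j\in\cA$ \emph{null} if $c_{u_j(t)}(x,r)\to0$ in $L_{1,loc}(I\times\RR^n\times(0,\infty))$. This property is preserved by bounded translations, and by dilations in a compact range.

\emph{Step 1. There are $\theta\in(0,1/2)$ and $\eps_1>0$ such that, for $u\in\cA$ and $0<\eps\leq\eps_1$, $X(u)\leq\eps^2$ implies $X(u_\theta)\leq\eps^2$.}
We compare with the frozen linear system, as is usual in partial regularity theory, cf.\ \cite{GS82}. Fix $\theta$, and let $X(u_j)\leq\eps_j^2\to0$.

In case (C) let $v_j=(u_j-\bar u_j(0))/\eps_j$. By \eqref{div} and \eqref{cacc}, $|\bar u_j(t)-\bar u_j(0)|\leq C\eps_j$ for $|t|\leq1/2$. Hence $v_j$ and $\nabla v_j$ are bounded in $L_2((-1/2,1/2);L_2(\omega))$. By H\"older's inequality, the last term in \eqref{div} is $O(\eps_j^{(a+2)/(a+1)})=o(\eps_j)$ in $L_1(\omega\,dx\,dt)$. The Aubin-Lions lemma gives a subsequence which converges in $L_{2,loc}$.

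In case (I) let $v_j=(u_j-\bar u_j(-1))/\eps_j$. On compact subintervals of $[-1,0)$ the matrices $A(u_j)$ are uniformly H\"older continuous, and $|\partial_tv_j-A(u_j)\Delta v_j|\leq C(|v_j|+|\nabla v_j|)$. The Gaussian bounds for the fundamental solution and its gradient \cite[Chapter 9]{Fr64} and Gronwall's lemma give $|v_j(t)|_\omega\leq C(t)$, with $C(t)$ locally bounded on $[-1,0)$. By interior estimates a subsequence converges, with its gradients, locally uniformly in $(-1,0)\times\RR^n$.

In both cases we may assume that $u_j$ tends to a constant $u_*\in K$. The limit $v$ of $v_j$ then solves $\partial_tv=A(u_*)\Delta v$, and
$$|v|+|\nabla v|\leq Ce^{|x|/2}\quad\text{for }|t|\leq1/4,$$
with $C$ independent of $\theta$ and of the sequence. In case (C) this follows from interior estimates. In case (I), where $t<0$, it follows from $v(t)=e^{(t+1/2)A(u_*)\Delta}v(-1/2)$. Since $\omega(x/\theta)/\omega(x)\to0$ at infinity, local convergence and the weighted bounds yield
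$$\eps_j^{-2}X((u_j)_\theta)\to X(v_\theta)\leq C\theta^{2b},$$
where $b=a$ if $a>0$ and $b=1$ if $a=0$. If $C\theta^{2b}<1$, the claim follows by contradiction.

\emph{Step 2. If $u_j$ is null, then $X(u_j)\to0$.}
In case (I) this follows from compactness for $t<0$ and dominated convergence. In case (C), \eqref{hed} and Poincar\'e's inequality for $\omega\,dx$ give $|v-\bar v|_\omega\leq Cr|\nabla v|_\omega+C_r|c_v(\cdot,r)|_\omega$ for $r\leq1$. With \eqref{cacc},
\begin{equation}\label{ehr}
X(u_{1/2})\leq Cr^2X(u)+C_r\int_{-1}^1|c_{u(t)}(\cdot,r)|_\omega^2\,dt.
\end{equation}
The integral is bounded on $\cA$. For fixed $u$ we have $X(u_\lambda)=O(\lambda^{2a})$ as $\lambda\to\infty$, because $u$ is bounded. Iterating \eqref{ehr} from large scales, with $Cr^2<4^{-a}$, shows that $X$ is bounded on $\cA$. Now apply \eqref{ehr} to $(u_j)_2$. By Lemma \ref{basic}(i) the integral tends to zero, so $\limsup X(u_j)\leq Cr^2$ for every $r$.

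\emph{Step 3. If $u_j$ is null, then $N[u_j](0,0)$ is bounded.}
Suppose it tends to infinity. Maximize $(1-\max\{|x|,|t|^{1/2}\})N[u_j]$ over $\bar Q_1(0,0)$, and translate the maximum point to the origin. The new sequence is null, $N_j=N[u_j](0,0)\to\infty$, and $w_j=(u_j)_{1/N_j}$ satisfies $N[w_j](0,0)=1$ and $N[w_j]\leq2$ on $Q_1(0,0)$ for large $j$. By compactness there is $\rho>0$ with $\liminf X((w_j)_\rho)>0$ along a subsequence. Write $\rho/N_j=\theta^{i_j}\lambda_j$ with $\lambda_j\in(\theta,1]$. Step 2 gives $X((u_j)_{\lambda_j})\to0$. Applying Step 1 $i_j$ times gives $X((w_j)_\rho)\to0$, a contradiction.

Let $d\nu=r^{-n-1}dt\,dx\,dr$ and
$$\Pi=\{(t,x,r):\ t\in I,\ |t|,|x|\leq1/\delta,\ \delta\leq r\leq1/\delta\}.$$
By Step 3 there is $\delta\in(0,1)$ such that, for all $u\in\cA$,
\begin{equation}\label{reg}
\int_\Pi c_u^q\,d\nu<\delta\quad\Longrightarrow\quad N[u](0,0)\leq1/\delta.
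\end{equation}
Indeed, counterexamples with $\delta=1/j$ would form a null sequence.

\emph{Step 4: passage to large scales.}
Let $\lambda_j\to\infty$, $x_j\in\RR^n$, and $u_j(t,x)=\lambda_j^aU(\lambda_j^2t,x_j+\lambda_jx)$. Along a subsequence, $c_{u_j}^q$ converges weak$^*$ in $L_\infty$ to some $\varrho$. We show that $\varrho=0$ for $t<0$.

The mass of $\varrho\,d\nu$ over a time interval of length $T$ is at most $\|U\|^qT$. For $z=(t_0,x_0)\in I\times\RR^n$ and $\rho>0$ let $\Pi(z,\rho)$ be the image of $\Pi$ under $(t,x,r)\mapsto(t_0+\rho^2t,x_0+\rho x,\rho r)$. Put
$$\Theta(z,\rho)=\rho^{-2}\int_{\Pi(z,\rho)}\varrho\,d\nu,\qquad\cR=\{z:\Theta(z,\rho)<\delta\text{ for some }\rho>0\}.$$
The corresponding integrals of $c_{u_j}^q$ are equicontinuous in $z$. So $\cR$ is relatively open, and by \eqref{reg}, $\Theta(z,\rho)<\delta$ implies $N[u_j]\leq1/(\delta\rho)$ near $z$ for large $j$. By compactness, a subsequence converges on $\cR$ to a solution $u$ of \eqref{pr}. The mass bound has two consequences.

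First, each time slice has at most $2\|U\|^q/\delta^2$ points outside $\cR$. Indeed, for finitely many such points and small $\rho$ the sets $\Pi(z,\rho)$ are disjoint, each has mass at least $\delta\rho^2$, and all lie over one time interval of length $2\rho^2/\delta$. As $n\geq2$, the time slices of $\cR$ are connected.

Second, for fixed $\rho$ and $T$ we have $\Theta(z,\rho)\to0$ as $|x_0|\to\infty$, uniformly for $t_0\in[-T,0]$. Hence $\cR$ contains $[-T,0]\times\{|x|\geq R_T\}$ for some $R_T$. Since $\rho$ is arbitrary, $N[u]\to0$ uniformly there as $|x|\to\infty$.

At time zero, $c_{u_j(0)}(x,r)=c_{U(0)}(x_j+\lambda_jx,\lambda_jr)\to0$ by Lemma \ref{basic}(ii). By Lemma \ref{basic}(iii), $u(0,\cdot)$ is a constant $u_*$, and $u_*=0$ if $a>0$. The function $v=u-u_*$ tends to zero uniformly on $[-T,0]$ as $|x|\to\infty$; for $a=0$ this follows by testing \eqref{div} with translates of a bump function. Where $N[u]$ is bounded, $v$ satisfies \eqref{ineq} with the matrix $A(u_*)$ and $\sigma=1/(a+1)$. After a rescaling, Theorem \ref{bu}(a) gives $v=0$ for $-T/4\leq t\leq0$ and large $|x|$. As $T$ is arbitrary, Theorem \ref{bu}(b) gives $v=0$ on $\cR\cap\{t<0\}$. So for each $t<0$ we have $Du_j(t)\to0$ outside a finite set. Lemma \ref{basic}(iii) shows that $\varrho=0$ for $t<0$.

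\emph{Step 5: conclusion.} In case (I), if $U$ is nontrivial we may translate so that $N[U](0,0)>0$. Step 4 with $x_j=0$ gives $(0,0)\in\cR$. This contradicts $N[u_j](0,0)=\lambda_jN[U](0,0)\to\infty$.

In case (C), Step 4 gives $(-1,0)\in\cR$, as $\Pi((-1,0),\rho)\subset\{t<0\}$ for small $\rho$. So $\lambda_jN[U](-\lambda_j^2,x_j)$ has a bounded subsequence for all $\lambda_j\to\infty$ and $x_j\in\RR^n$. This means that the restriction of $U$ to $t\leq0$ satisfies (I), so it is trivial. The same applies to every time translate of $U$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $N[u_j](t_j,x_j)\geq j(1+t_j^{-1/2})$ for solutions with $[u_j(t)]_\Omega\leq M$. Let $d_j=\min\{1,t_j/2\}$. Choose a point $(t_j',x_j')$ at which $(t-t_j+d_j)^{1/2}N[u_j]$ is at least half of its supremum over $[t_j-d_j,t_j]\times\Omega$. Put $N_j=N[u_j](t_j',x_j')$ and $e_j=t_j'-t_j+d_j$. Then $N_j\to\infty$, $e_jN_j^2\to\infty$, and $N[u_j]\leq3N_j$ on $[t_j'-e_j/2,t_j']$. By compactness and {\bf (H2)}, a subsequence of
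$$U_j(t,x)=N_j^{-a}u_j(t_j'+N_j^{-2}t,x_j'+N_j^{-1}x)$$
converges to a solution $U$ of the principal system for $t\leq0$, with $N[U]\leq3$ and $N[U](0,0)=1$. It is defined on $\RR^n$, or on a half space with the given boundary condition. In the second case {\bf (H3)} allows us to extend it to $\RR^n$ by even or odd reflection.

The heat extensions of $U_j(t)$ in the rescaled domains are uniformly bounded. By parabolic estimates and uniqueness of bounded solutions, they converge with their gradients to the heat extension of $U(t)$ on $\RR^n$. Fatou's lemma gives $\|U\|\leq M$, or $\|U\|\leq2^{1/q}M$ after reflection. So $U$ is a nontrivial ancient solution.

In the situation of (b), with $N[u]$ unbounded near $T$, take $u_j=u$ and $t_j\to T$. Then $U$ inherits the bound $N[U]\leq C|t|^{-1/2}$, which contradicts Proposition \ref{liou}.

For (a) we show that \emph{every ancient solution with $\|U\|<M_*$ is trivial}. Otherwise, by Proposition \ref{liou}, $|s_j|^{1/2}\sup_xN[U](s_j,x)\to\infty$ for some $s_j<0$. Let $d(t)$ be the distance from $t$ to the ends of $(2s_j,s_j/2)$. Rescale as above about a point where $d(t)^{1/2}N[U]$ is at least half of its supremum over this interval. The rescaled intervals now exhaust $\RR$. The limit is a nontrivial eternal solution of norm at most $\|U\|<M_*$, which is impossible.

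Finally let $M>M_*$. There is an eternal $U$ with $\|U\|\leq M$ and $N[U](0,0)>0$. The solutions $U_\lambda(t-1,x)$ violate \eqref{est} at $(1,0)$ as $\lambda\to\infty$.
\end{proof}

For Theorem \ref{struct} we need an elliptic estimate, which takes the place of a monotonicity formula.

\begin{lemma}\label{ell}
Assume {\bf (V)}, and suppose that there is no bubble with $[w]\leq M$. Then each $K$-valued $v$ with $[v]\leq M$, $N[v]\in L_\infty$ and $\Delta v\in L_2(\omega)$ satisfies
$$|\Delta v|_\omega+\big|N[v]^{a+2}\big|_\omega\leq C(M)\Big(|\cT(v)|_\omega+\big|N[v]^{a+1}\big|_\omega\Big).$$
\end{lemma}

\begin{proof}
At first we replace $N[v]\in L_\infty$ by $N[v]^{a+2}\in L_2(\omega)$. Write $N=N[v]$, let $\Lambda\geq1$, and put $g=N^{a+2}1_{\{N>\Lambda\}}$. At a point $x$ with $N>\Lambda$ take $r=\delta/N$, where $\delta\in(0,1)$. By \eqref{hed},
$$c\delta^{a+1}\leq r^{a+1}|\nabla v|+ar^a|v|\leq c_v(x,r)+Cr^{a+2}\cM(\Delta v).$$
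So either $c_v(x,r)\geq\eps:=c\delta^{a+1}/2$, or $g\leq C\delta\cM(\Delta v)$ at $x$. Cover $\{c_v\geq\eps,\ r\leq1/\Lambda\}$ by boxes with centres $(x_i,r_i)$ as in Lemma \ref{basic}(ii). We have $|\Delta v|\leq|\cT(v)|+Cg+C\Lambda^{a+2}$, and $\Lambda^{a+2}\leq g$ where $g\neq0$. Hence for small $\delta$
$$g\leq C\delta\cM g+\cM(\cT(v))+C\sum_ir_i^{-a-2}1_{B_{r_i}(x_i)}.$$
Fix $\delta$ so small that the first term can be absorbed in $L_2(\omega)$. This gives
\begin{equation}\label{gS}
|g|_\omega^2\leq C|\cT(v)|_\omega^2+C(M)S,\qquad S:=\max_ir_i^{n-2a-4}\omega(x_i),
\end{equation}
with $S=0$ if there are no boxes. As $N^{a+2}\leq N^{a+1}$ on $\{N\leq1\}$, it remains to prove $S\leq C(M)|\cT(v)|_\omega^2$ for $\Lambda=1$.

Suppose that $|\cT(v_j)|_\omega^2/S_j\to0$, where $S_j$ is attained at $(y_j,\rho_j)$. Let $w_j(x)=\rho_j^av_j(y_j+\rho_jx)$. Since $\rho_j\leq1$, we have $\omega(y_j+\rho_jx)\geq\omega(y_j)\omega(x)$. With \eqref{gS} this yields
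$$|\cT(w_j)|_\omega\to0,\qquad\big|N[w_j]^{a+2}\big|_\omega\leq C,\qquad c_{w_j}(0,1)\geq\eps.$$
So $w_j$, $\nabla w_j$ and $\Delta w_j$ are bounded in $L_2(\omega)$. A subsequence converges to some $w$ weakly in $H^2_{2,loc}$ and in $L_2(\omega)$, and almost everywhere together with the gradients. The nonlinear part of $\cT(w_j)$ is bounded in $L_2(\omega)$, so it converges weakly to that of $\cT(w)$. Thus
$$\cT(w)=0,\qquad N[w]^{a+2}\in L_2(\omega),\qquad[w]\leq M,\qquad c_w(0,1)\geq\eps.$$
Apply \eqref{gS} to $w$. By Lemma \ref{basic}(ii) there are no boxes if $\Lambda$ is large, and then $g=0$. So $N[w]$ is bounded and $w$ is a bubble, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{struct}]
We prove \eqref{cacc} for all eternal solutions with $\|u\|\leq M$, assuming {\bf (E)} or the hypotheses of Lemma \ref{ell}. By Proposition \ref{liou} these solutions are then trivial. Write $N=N[u]$, and let $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1/2,1/2]$.

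Assume {\bf (E)}. The function $E(t)=\int(h(u)-h(\bar u))\omega\,dx$ satisfies $|E|\leq C|u-\bar u|^2_\omega$ and $E'=\int(h'(u)-h'(\bar u))\partial_tu\,\omega\,dx$. Integration by parts and $|\nabla\omega|\leq\omega$ give
\begin{equation}\label{ent}
E'+c_0|\nabla u|_\omega^2\leq C|u-\bar u|_\omega|N^{a+1}|_\omega.
\end{equation}
Moreover $|N^{a+1}|_\omega\leq C(|\nabla u|_\omega+|u-\bar u|_\omega)$. This is clear for $a=0$. For $a>0$, \eqref{hed} gives $|u|\leq Cr\cM(\nabla u)+CMr^{-a}$ for all $r\leq1$. Optimizing in $r$, as in Hedberg \cite{He72}, yields $|u|^{1+1/a}\leq C(\cM(\nabla u)+|u|)$. Now multiply \eqref{ent} by $\chi^2$, integrate, and use Young's inequality to get \eqref{cacc}.

Assume the hypotheses of Lemma \ref{ell}. The function $E(t)=\int(\frac12|\nabla u|^2-W(u))\omega\,dx$ satisfies $|E|\leq C|N^{a+1}|_\omega^2$ and
$$E'+c_0|\cT(u)|_\omega^2\leq C|\cT(u)|_\omega|\nabla u|_\omega.$$
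Hence $\int\chi^4|\cT(u)|_\omega^2\,dt\leq CY$, where $Y=\int\chi^2|N^{a+1}|_\omega^2\,dt$. Integration by parts and Lemma \ref{ell} give
\begin{align*}
|N^{a+1}|_\omega^2&\leq C|u-\bar u|_\omega\big(|\Delta u|_\omega+|\nabla u|_\omega+|N^{a+2}|_\omega\big)\\
&\leq C|u-\bar u|_\omega\big(|\cT(u)|_\omega+|N^{a+1}|_\omega\big).
\end{align*}
So $Y\leq CY^{1/2}(\int_{-1}^1|u-\bar u|^2_\omega\,dt)^{1/2}$, which implies \eqref{cacc}.

It remains to exclude a bubble $w$ under {\bf (V)} if $n\neq2a+2$. We first show that $|x|N[w](x)\to0$ at infinity. Suppose that $|x_j|N[w](x_j)\geq\eta>0$ and $|x_j|\to\infty$. Let $y_j$ maximize $(|x_j|/2-|y-x_j|)N[w](y)$, and put $\rho_j=1/N[w](y_j)$ and $w_j(x)=\rho_j^aw(y_j+\rho_jx)$. Then $N[w_j](0)=1$ and $N[w_j]\leq2$ on $B_{\eta/4}$. But $Dw_j\to0$ in distributions by Lemma \ref{basic}(ii),(iii), which contradicts compactness.

Now let $z(s,\theta)=e^{as}w(e^s\theta)$ for $\theta\in S^{n-1}$, and
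$$\mathcal H(s)=\int_{S^{n-1}}\Big(\tfrac12|\partial_sz|^2-\tfrac12|\nabla_\theta z|^2-\tfrac12a(n-2-a)|z|^2+W(z)\Big)d\theta.$$
Multiplying $\cT(w)=0$ by $\partial_sz$ gives the Pohozaev identity
$$\mathcal H'(s)=-(n-2-2a)\int_{S^{n-1}}|\partial_sz|^2d\theta.$$
Since $|x|N[w]\to0$ at zero and at infinity, $\mathcal H(\pm\infty)=0$. Hence $\partial_sz=0$. So $|x|N[w]$ is constant on rays and vanishes, and $w$ is trivial.
\end{proof}

Corollary \ref{cor} follows from Theorems \ref{main} and \ref{struct} and Remark \ref{besov}.

\section{Application to the Maxwell-Stefan Equations}
Let $\Omega\subset\RR^n$ be a smooth bounded domain. The fractions $u_1,\dots,u_l$ of a mixture take values in the simplex $K=\{u_i\geq0,\ \sum_iu_i=1\}$ and satisfy
\begin{equation}\label{MS}
\partial_tu+\dv\mathsf J=G(u),\quad B(u)\mathsf J=-\nabla u,\quad\sum_i\mathsf J_i=0\quad\text{in }\Omega,\qquad\partial_\nu u=0\quad\text{on }\partial\Omega.
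\end{equation}
Here $(B(u)\xi)_i=\sum_jf_{ij}(u_j\xi_i-u_i\xi_j)$ with constants $f_{ij}=f_{ji}\geq f_*>0$, and the reaction term $G$ is continuous with $\sum_iG_i=0$. For the local theory see Herberg, Meyries, Pr\"uss and Wilke \cite{HMPW17}. Bothe has proved global existence without reactions for additive friction coefficients \cite{Bo26a} and for three species \cite{Bo26b}. The following criterion holds for any number of species and all coefficients, and it needs no lower bound on the $u_i$.

\begin{theorem}
Let $n\geq2$ and $p,q\in(1,\infty)$. If a solution of \eqref{MS} on $(0,T)$ is bounded in $B^{n/q}_{qp}(\Omega)$ or in $H^1_n(\Omega)$, then $|\nabla u(t)|_\infty\leq C(1+t^{-1/2})$. The constant depends on the solution only through this bound. In particular, no singularity forms at time $T$.
\end{theorem}

\begin{proof}
We check {\bf (E)} with a regularized mixing entropy, in the spirit of the glued entropy of Braukhoff, Raithel and Zamponi \cite{BRZ20}. Let $w_i=u_i+\eps$ and $h(u)=\sum_iw_i\log w_i$. The matrix $B(u)$ maps $E=\{\xi:\sum_i\xi_i=0\}$ into itself. For $\xi\in E$ and $u\in K$,
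$$\sum_i\frac{\xi_i(B(w)\xi)_i}{w_i}=\frac12\sum_{i,j}f_{ij}w_iw_j\Big(\frac{\xi_i}{w_i}-\frac{\xi_j}{w_j}\Big)^2\geq f_*\sum_i\frac{\xi_i^2}{w_i}.$$
Since $|B(w)-B(u)|\leq C\eps$ and $\eps\leq w_i\leq2$, replacing $B(w)$ by $B(u)$ changes the left hand side by at most $C\sqrt\eps\sum_i\xi_i^2/w_i$. Fix $\eps$ small. Then $B(u)$ is invertible on $E$, and its inverse $A(u)$ satisfies $\xi\cdot h''(u)A(u)\xi\geq c_0|\xi|^2$ on $E$. As $h''$ is positive definite, the eigenvalues of $A(u)$ have positive real part. In affine coordinates on $K$, system \eqref{MS} therefore satisfies {\bf (H1)--(H3)} and {\bf (E)} with $a=0$, and Corollary \ref{cor} applies.
\end{proof}

\begin{remark}
Corollary \ref{cor} also covers the following systems. In the first two, $\kappa>1+2/n$ and $a=2/(\kappa-1)$.
\begin{enumerate}
\item The systems $\partial_tu=A(\Delta u+W'(u))$, with $A$ positive definite, $W$ homogeneous of degree $\kappa+1$, and $(n-2)\kappa\neq n+2$. They include unequal diffusion rates and the focusing equation $\partial_tu=e^{i\vartheta}(\Delta u+|u|^{\kappa-1}u)$, $|\vartheta|<\pi/2$. By \eqref{est} and the proof of Theorem \ref{main}, any solution on $(-\infty,0)\times\RR^n$ which is bounded in $L_{n/a}$ vanishes. On $\RR^n$ this answers the question on ancient solutions in \cite[Section 1]{MT22}.
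\item The Ginzburg-Landau equation $\partial_tu=(1+i\alpha)\Delta u-(1+i\beta)|u|^{\kappa-1}u+u$, for all real $\alpha,\beta$. It satisfies {\bf (E)} with $h=|u|^2/2$ and $\mathsf j=0$.
\item For $n\geq3$, the harmonic map flow into any closed manifold, and the Landau-Lifshitz-Gilbert equation $\partial_tu=(\alpha+\beta\,u\times)(\Delta u+|\nabla u|^2u)$, $|u|=1$, with any damping $\alpha>0$. They satisfy {\bf (V)} with $a=0$.
\end{enumerate}
\end{remark}

\end{document}
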